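\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\check{C}}
\newcommand{\pH}{{}^{p}\mathcal{H}}
\newcommand{\pD}{{}^{p}\!D}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{The integral invariant cycle theorem and base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a semistable degeneration of complex projective manifolds, we
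determine the integral cohomology classes of the general fiber that
extend to a smooth model after a base change of given degree. A class
extends after some base change if and only if it is fixed by a power
of the monodromy and its integral weight is at most its degree. It
follows that, after base change, the local and global invariant cycle
theorems hold over $\Z$ in degree at most two, and in all degrees for
abelian varieties. In every degree $k\geq 3$, we construct families
with torsion-free cohomology for which they fail after every base
change.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}
Let $X\to\Delta$ be a semistable degeneration of complex projective
manifolds over a disc, with general fiber $F$ and monodromy $T$. The
local invariant cycle theorem \cite{clemens,steenbrink,GN} states that
$$H^k(X,\Q)\rightarrow H^k(F,\Q)^T$$
is surjective. Deligne proved the corresponding global statement for
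families over an algebraic base \cite[4.1.1]{deligne}. The proofs use
Hodge theory, and they lose all information on divisibility.

With coefficients in $\Z$, the local theorem is known for K3 surfaces
(see \cite{FS}). Arapura, Greer and Zhang \cite{AGZ} proved it for
$k=1$, and for $k=2$ when $F$ has trivial Albanese variety. They also
found a semistable family of surfaces for which it fails in degree
two. Since semistable models are themselves obtained by ramified base
change, this leaves the following question. \emph{Does the invariant
cycle theorem hold over $\Z$ after a sufficiently ramified base
change? If not, which classes extend?} We give a complete answer.

For $d\geq 1$, let $E^k_d\subset H^k(F,\Z)$ be the group of classes
that extend to a smooth model of the base change of degree $d$. Let
$I^k$ be the group of classes that are fixed by a power of $T$. The
weight filtration of the limit mixed Hodge structure has a natural
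lift $W_\bullet$ to $H^k(F,\Z)$, which is computed on the given model
$X$ (Definition \ref{def-weight}). Its steps need not be saturated. We
prove in Theorem \ref{thm-stable} that there exists an integer
$e\geq1$ such that
$$E^k_e=I^k\cap W_kH^k(F,\Z),\qquad E^k_d=E^k_{\gcd(d,e)}\quad
\mbox{for all }d.$$
Thus the only obstruction that survives all base changes is the image
of a class in $H^k(F,\Z)/W_k$, which is torsion for classes in $I^k$.
It vanishes if $k\leq 2$, and if $F$ is an abelian variety (Theorem
\ref{thm-positive}). The bound on $k$ is sharp (Theorem
\ref{thm-negative}). For families over an algebraic curve, there is no
further obstruction of a global nature (Theorem \ref{thm-global}).

These results rest on Theorem \ref{thm-main}, which is a formula for
each individual group $E^k_d$. Its proof does not require an explicit
resolution of the base change. Instead, we cover the special fiber by
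its irreducible components, and we show that a \v{C}ech cocycle
extends to any resolution as soon as its part on the $(j+1)$-fold
intersections has local cohomological degree at most $j$ (Lemma
\ref{lemma-extension}). Applied with coefficients in $\Z$, this gives
a lower bound for $E^k_d$. Applied with coefficients in $\Q/\Z$, it
gives the matching upper bound, by Poincar\'e duality.

Several of our tools come from earlier work. Weight spectral sequences
with $\Z_\ell$-coefficients were constructed by Rapoport and Zink
\cite{RZ} and by T.~Saito \cite{tsaito}. That integral weights carry
more information than rational ones goes back to Gillet and Soul\'e
\cite{GS}. \v{C}ech complexes over the strata of the special fiber are
used to describe the limit mixed Hodge structure in \cite{fujisawa}.
Trace arguments like the one in Theorem \ref{thm-stable} are applied
to component groups of N\'eron models in \cite{ELL,HN}. We do not
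consider bases of higher dimension, or positive residue
characteristic.

Section \ref{sec-prelim} fixes notation and recalls what we need about
nearby cycles. The extension lemma is proved in Section
\ref{sec-extension}, and in Section \ref{sec-filtration} we relate it
to the monodromy filtration. Section \ref{sec-main} contains the
computation of the groups $E^k_d$. The invariant cycle theorems and
the counterexamples are deduced in Section \ref{sec-applications}.

\section{Preliminaries}\label{sec-prelim}
\subsection{Notation}
Throughout, $f:X\to\Delta$ is a projective morphism from a complex
manifold to a disc, with connected fibers of dimension $n$. We assume
that $f$ is smooth over $\Delta^*=\Delta\setminus\{0\}$, and that
$$Y=f^{-1}(0)=\sum_{v\in S}Y_v$$
is a reduced divisor with strict normal crossings. We write
$i:Y\to X$ for the inclusion. The letters $\sigma$ and $\rho$ denote
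non-empty subsets of $S$, and $Y_\sigma=\bigcap_{v\in\sigma}Y_v$. The
dual complex of $Y$ is denoted by $\Sigma$.

Let $F$ be the pullback of $X$ to the universal cover of $\Delta^*$.
It is homotopy equivalent to each smooth fiber of $f$, and the deck
transformation induces the monodromy $T$.

Cohomology has coefficients in $\Z$ unless we indicate otherwise. For
a complex of sheaves $B$ on $Y$, we abbreviate the hypercohomology
$H^k(Y,B)$ to $H^k(B)$. We view the restriction $B|_{Y_\sigma}$ as a
complex on $Y$. If $\varphi$ is a morphism of complexes, then
$\Fib(\varphi)$ is its mapping cone shifted by $[-1]$.

\subsection{Models}
For $d\geq 1$, let $X_d\to\Delta$ be the base change of $f$ by
$t\mapsto t^d$. Its special fiber is again $Y$, and we denote by
$j_d:X_d^*\to X_d$ the inclusion of the complement. A \emph{smooth
model of degree $d$} is a complex manifold $X'$, proper over $\Delta$,
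with a bimeromorphic map to $X_d$ over $\Delta$ that is an isomorphism
over $\Delta^*$.

\begin{definition}
We denote by $E^k_d$ the image of $H^k(X')\to H^k(F)$, where $X'$ is a
smooth model of degree $d$. We denote by $I^k$ the group of elements
of $H^k(F)$ that are fixed by a positive power of $T$.
\end{definition}

The group $E^k_d$ does not depend on $X'$. Indeed, any two models are
dominated by a third, and both the pullback and the Gysin map of a
morphism of models commute with restriction to $F$. Since $T$ is
unipotent, a class $\alpha$ lies in $I^k$ if and only if
$(T-1)\alpha$ is torsion.

\subsection{Nearby cycles}\label{subsec-nearby}
Push the sheaf of singular cochains on $F$ forward to $X$, and
restrict it to $Y$. The result is a sheaf $K$ of differential graded
rings, with torsion-free terms and an action of $T$. It represents the
complex of nearby cycles $\Psi$. We will use the following standard
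facts, which come from the local description of $f$ \cite{clemens}.

\begin{enumerate}
\item For every abelian group $A$, we have $H^k(K\otimes A)=H^k(F,A)$.

\item The cohomology sheaves $\HH^q$ of $K$ are given by
$$\HH^1=\mathrm{coker}\Big(\Z_Y\to\bigoplus_{v\in S}\Z_{Y_v}e_v\Big),
\qquad \HH^q=\textstyle\bigwedge^q\HH^1,$$
and $T$ acts trivially on them. In particular, each choice of
$v_0\in\sigma$ yields an isomorphism
\begin{equation}\label{eq-split}
\HH^q|_{Y_\sigma}\cong\bigoplus_{\kappa\subset S\setminus\{v_0\},\
|\kappa|=q}\Z_{Y_{\sigma\cup\kappa}}\,e_\kappa,
\end{equation}
where $e_\kappa$ is the wedge product of the $e_v$ with $v\in\kappa$.

\item The complex $\Fib(T^d-1:K\to K)\otimes A$ represents the
restriction of $Rj_{d*}A$ to $Y$. Its hypercohomology is
$H^*(X_d^*,A)$, and the associated long exact sequence is the Wang
sequence. The connecting map
$$\partial:H^m(F,A)\to H^{m+1}(X_d^*,A)$$
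is, up to sign, the Gysin map for the inclusion of a fiber.

\item Let $\DD$ be the Verdier duality functor on $Y$, shifted by
$[-2n]$. There is an isomorphism $\DD\Psi\cong\Psi$ that induces
Poincar\'e duality on a smooth fiber. The transpose of $T$ is
$T^{-1}$.
\end{enumerate}

For every constructible complex $B$ on $Y$, Verdier duality gives
\begin{equation}\label{eq-duality}
\Hom(H^k(B),\Q/\Z)=H^{2n-k}(\DD B\otimes^L\Q/\Z).
\end{equation}
Recall also that a subgroup of a finitely generated abelian group $H$
is the common kernel of the elements of $\Hom(H,\Q/\Z)$ that vanish on
it.

\subsection{Perverse sheaves}
We use the middle perverse $t$-structure with coefficients in $\Z$
\cite[\S\S\,2.1, 3.3]{BBD}, shifted by $n$, so that the complexes
$$\one_\rho=\Z_{Y_\rho}[1-|\rho|]$$
are perverse. They satisfy $\DD\one_\rho\cong\one_\rho$. By purity,
\begin{equation}\label{eq-hom}
\Hom(\one_\rho,\one_{\rho'})=
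H^{-|\rho\setminus\rho'|-|\rho'\setminus\rho|}(Y_{\rho\cup\rho'}),
\end{equation}
which is zero if $\rho\neq\rho'$. For $m\geq1$, the complex
$\one_\rho\otimes^L\Z/m$ is also perverse, so that multiplication by
$m$ is a monomorphism of $\one_\rho$. Hence $\Hom(B,\one_\rho)$ is
torsion-free for every perverse sheaf $B$.

For $r\in\Z$, we put
\begin{equation}\label{eq-G}
G_r=\bigoplus_{|\rho|-1\,\in\,\{|r|,\,|r|+2,\,\ldots\}}\one_\rho.
\end{equation}
The following theorem is the only Hodge-theoretic input for our local
results. We refer to \cite{steenbrink}, \cite[\S\S\,3.6, 4.2]{msaito}
and \cite{GN}.

\begin{theorem}\label{thm-rational}
Put $N=\log T$. The monodromy filtration of $N$ on the perverse sheaf
$\Psi\otimes\Q$ has graded pieces $G_r\otimes\Q$. Its hypercohomology
spectral sequence degenerates at $E_2$. The induced filtration on
$H^k(F,\Q)$ is the monodromy filtration of $N$ on this vector space.
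\end{theorem}

\section{Extension of \v{C}ech classes}\label{sec-extension}
Let $L_0\to L_1\to\cdots\to L$ be a sequence of morphisms of bounded
below complexes of sheaves on $Y$. We denote by $\CC(L_\bullet)$ the
total complex of the alternating \v{C}ech complex
$$\bigoplus_{|\sigma|=1}L_0|_{Y_\sigma}\rightarrow
\bigoplus_{|\sigma|=2}L_1|_{Y_\sigma}\rightarrow
\bigoplus_{|\sigma|=3}L_2|_{Y_\sigma}\rightarrow\cdots$$
For the constant sequence $L$ we write $\CC(L)$. Since the $Y_v$ form
a finite closed cover of $Y$, the augmentation $L\to\CC(L)$ is a
quasi-isomorphism. We thus get a map
$H^k(\CC(L_\bullet))\to H^k(L)$.

\begin{lemma}\label{lemma-extension}
Let $A$ be an abelian group, and assume that $L$ represents the
restriction of $Rj_{d*}A$ to $Y$. Assume moreover that, for each $j$,
the cohomology sheaves of $L_j$ vanish in degrees $>j$. Let
$\pi:X'\to X_d$ be a resolution of singularities that is an
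isomorphism over $X_d^*$, such that $Y'=\pi^{-1}(Y)_{red}$ has strict
normal crossings. Then every class in the image of
$$H^k(\CC(L_\bullet))\rightarrow H^k(L)=H^k(X_d^*,A)$$
extends to $X'$.
\end{lemma}
\begin{proof}
Let $i':Y'\to X'$ and $j':X_d^*\to X'$ be the inclusions. The
obstruction to extending a class is its image in $H^{k+1}_{Y'}(X',A)$.
This image is obtained by pulling the class back to $Y'$ and applying
$$b:\pi^*L\rightarrow i'^*Rj'_*A\rightarrow i'^!A[1].$$

Let $Y'_w$, $w\in S'$, be the irreducible components of $Y'$, and
write $\CC'$ for the \v{C}ech complexes of this cover. For each $w$,
choose $c(w)\in S$ such that $\pi(Y'_w)\subset Y_{c(w)}$. The
refinement map attached to $c$ commutes with the augmentations. It
preserves the \v{C}ech degree, so that it also defines a morphism
$$\pi^*\CC(L_\bullet)\rightarrow\CC'(\pi^*L_\bullet).$$
It is therefore enough to show that the composition of
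$\CC'(\pi^*L_\bullet)\to\pi^*L$ with $b$ is zero in the derived
category. In fact, we will show that
$$\Hom\big(\CC'(\pi^*L_\bullet),\,i'^!A[1]\big)=0.$$

The complex $\CC'(\pi^*L_\bullet)$ is an iterated extension of
complexes $\iota_*B$, where $\iota:Z\to Y'$ is the inclusion of an
intersection of $j+1$ distinct components and
$B=(\iota^*\pi^*L_j)[-j]$. As $Z$ is a submanifold of $X'$ of complex
codimension $j+1$, we have
$$\Hom(\iota_*B,i'^!A[1])=\Hom(B,\iota^!i'^!A[1])
=\Hom(B,A_Z[-2j-1]).$$
The last group vanishes, because the cohomology sheaves of $B$ are
concentrated in degrees $\leq 2j$.
\end{proof}

\section{The integral weight filtration}\label{sec-filtration}
\subsection{The \v{C}ech filtration}
Besides the canonical truncation $\tau_{\leq m}K$, we need the
subcomplex
$$\tau'_{\leq m}K=(\cdots\to K^{m-1}\to K^m\to dK^m\to 0).$$
The inclusion $\tau_{\leq m}K\subset\tau'_{\leq m}K$ is a
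quasi-isomorphism. Since $T$ acts trivially on $\HH^{m}$, we have
\begin{equation}\label{eq-lower}
(T-1)\,\tau_{\leq m}K\subset\tau'_{\leq m-1}K.
\end{equation}
For $r\in\Z$, we define $T$-stable subcomplexes of $\CC=\CC(K)$ by
$$P_r=\CC(\tau_{\leq r+\bullet}K),\qquad
P'_r=\CC(\tau'_{\leq r+\bullet}K).$$
Then $P_r\subset P'_r$ is a quasi-isomorphism, and
$(T-1)P_r\subset P'_{r-1}$. We have $P_r=0$ for $r\ll0$, and
$P_r\simeq\CC\simeq\Psi$ for $r\gg0$. The complexes $P_r$, $P'_r$,
$\CC/P_r$ and $\CC/P'_r$ have torsion-free terms, because the sheaves
$K^q$ and $\HH^q$ are torsion-free. So their tensor products with
$\Q/\Z$ are derived tensor products.

The \v{C}ech differential maps $P_r$ into $P_{r-1}$. It follows that
\begin{equation}\label{eq-grP}
\gr^P_r\simeq\bigoplus_{q-j=r}\ \bigoplus_{|\sigma|=j+1}
\HH^q|_{Y_\sigma}[-q-j].
\end{equation}
To analyze this filtration, we need an elementary lemma.

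\begin{lemma}\label{lemma-koszul}
Let $\rho$ be a non-empty finite set. Let $(e_v)$ be the standard
basis of $\Z^\rho$, and put $\varepsilon=\sum e_v$ and
$\Lambda=\Z^\rho/\Z\varepsilon$. For
$\emptyset\neq\sigma\subset\rho$, let
$A^q_\sigma\subset\bigwedge^q\Lambda$ be the group of multiples of
$e_{\rho\setminus\sigma}$. Let $A^q$ be the \v{C}ech complex with
$\bigoplus_{|\sigma|=j+1}A^q_\sigma$ in degree $j$, whose differential
is the alternating sum of the inclusions.

If $0\leq q<|\rho|$, then the cohomology of $A^q$ is $\Z$ in degree
$|\rho|-1-q$, and zero in all other degrees. For all other values of
$q$, the complex $A^q$ is zero.
\end{lemma}
\begin{proof}
The last assertion is clear, since $\Lambda$ has rank $|\rho|-1$. For
$q=0$, the only non-zero term is $A^0_\rho=\Z$. Let $0<q<|\rho|$, and
define a complex $B^q$ in the same way as $A^q$, with $\Z^\rho$ in
place of $\Lambda$. The multiples of $e_{\rho\setminus\sigma}$ in
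$\bigwedge^*\Z^\rho$ and in $\bigwedge^*\Lambda$ are identified with
$\bigwedge^*\Z^\sigma$ and
$\bigwedge^*(\Z^\sigma/\Z\sum_{v\in\sigma}e_v)$, respectively. So we
have an exact sequence of complexes
$$0\rightarrow A^{q-1}\xrightarrow{\ \varepsilon\wedge\ }B^q
\rightarrow A^q\rightarrow0.$$
The complex $B^q$ is a direct sum indexed by the monomials $e_\kappa$
with $|\kappa|=q$. The summand for $\kappa$ has one copy of $\Z$ for
each $\sigma$ containing the non-empty set $\rho\setminus\kappa$. Up
to a shift, it is the augmented cochain complex of the simplex with
vertex set $\kappa\neq\emptyset$, so it is acyclic. Hence
$H^j(A^q)\cong H^{j+1}(A^{q-1})$, and we conclude by induction on $q$.
\end{proof}

\subsection{Comparison with the monodromy filtration}
\begin{prop}\label{prop-M}
The complexes $P_r$ and $\CC/P_r$ belong to $\pD^{\geq0}$, and $\Psi$
is perverse. The perverse sheaves $M_r=\pH^0(P_r)$ form a filtration
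of $\Psi$ with the following properties.
\begin{enumerate}
\item We have $M_r/M_{r-1}\cong G_r$.
\item We have $(T-1)M_r\subset M_{r-2}$, and $M_\bullet\otimes\Q$ is
the monodromy filtration on $\Psi\otimes\Q$.
\item The self-duality of $\Psi$ identifies $\DD M_r$ with
$\Psi/M_{-r-1}$.
\end{enumerate}
\end{prop}
\begin{proof}
By (\ref{eq-split}) and (\ref{eq-grP}), the complex $\gr^P_r$ is a
direct sum of complexes $\one_\rho[-a]$, where
$\rho=\sigma\cup\kappa$, $|\sigma|=j+1$, $|\kappa|=q=r+j$, and
\begin{equation}\label{eq-a}
a=q+j+1-|\rho|=r+2j+1-|\rho|\geq0.
\end{equation}
So $P_r$ and $\CC/P_r$ lie in $\pD^{\geq0}$, and
$M_r\to\pH^0(\Psi)$ is injective.

(1) Consider the spectral sequence of the filtration $P_\bullet$ in
perverse cohomology. Its first differential is
$$d_1:\pH^a(\gr^P_r)\rightarrow\pH^{a+1}(\gr^P_{r-1}).$$
By (\ref{eq-hom}), it maps the copies of $\one_\rho$ to copies of
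$\one_\rho$. We fix $\rho$ such that $Y_\rho\neq\emptyset$. By
(\ref{eq-a}), on these copies $d_1$ increases $j$ by one and preserves
$q$. It is therefore induced by the \v{C}ech differential, that is, by
the restriction maps
$\HH^q|_{Y_\sigma}\to\HH^q|_{Y_{\sigma\cup\{v\}}}$.

We can compute it at the points of $Y_\rho$ that lie on no other
component of $Y$. There, the stalk of $\HH^q$ is $\bigwedge^q\Lambda$,
with the notation of Lemma \ref{lemma-koszul}. The summands
$\Z_{Y_\rho}$ in (\ref{eq-split}) span the subgroup $A^q_\sigma$, and
the restriction maps induce the inclusions between these subgroups.
Hence the first page of the spectral sequence is the direct sum of the
complexes $\one_\rho\otimes A^q$.

By Lemma \ref{lemma-koszul}, the second page has one copy of
$\one_\rho$ for each pair of integers $q,j\geq0$ with
$q+j=|\rho|-1$. This copy is placed at $a=0$ and $r=q-j$. It follows
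that $\Psi$ is perverse, and that $M_r/M_{r-1}\cong G_r$.

(2) As $(T-1)P_r\subset P'_{r-1}$, we have $(T-1)M_r\subset M_{r-1}$.
The induced map $G_r\to G_{r-1}$ is zero by (\ref{eq-hom}) and
(\ref{eq-G}). Thus $(T-1)M_r\subset M_{r-2}$.

Put $V_r=M_r\otimes\Q$, and let $V'_\bullet$ be the monodromy
filtration. By (1) and Theorem \ref{thm-rational}, the perverse
sheaves $V_r$ and $V'_r$ have the same length. Suppose that $m\geq1$
and that the graded pieces vanish for $|r|>m$. Since
$NV_r\subset V_{r-2}$, we have
$$V_{m-1}\subset\ker N^m=V'_{m-1},\qquad
V_{-m}\supset\im N^m=V'_{-m}.$$
Comparing lengths, we see that both inclusions are equalities. Passing
to $V_{m-1}/V_{-m}$ and using induction on $m$, we find that
$V_\bullet=V'_\bullet$.

(3) The complexes $M^*_r=\DD(\Psi/M_{-r-1})$ form a second filtration
of $\Psi$ by perverse sheaves, with graded pieces
$\DD G_{-r}\cong G_r$. The transpose of $N$ is $-N$, so the monodromy
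filtration is self-dual, and $M^*_r\otimes\Q=M_r\otimes\Q$. Hence the
morphism $M_r\to\Psi/M^*_r$ is killed by a positive integer. Its
target is an iterated extension of sheaves $\one_\rho$, so that
$\Hom(M_r,\Psi/M^*_r)$ is torsion-free. Therefore $M_r\subset M^*_r$.
The opposite inclusion is proved in the same way.
\end{proof}

Since $M_r$ is the perverse truncation of $P_r$ in degrees $\leq0$, we
have a canonical morphism $M_r\to P_r$ over $\Psi$. It induces a
unique morphism $\Psi/M_r\to\CC/P_r$ under $\Psi$. The same holds with
$P'_r$ in place of $P_r$.

\begin{lemma}\label{lemma-squares}
For each $d\geq1$, these morphisms are compatible with the maps
$$M_0\to M_{-1},\quad P_0\to P'_{-1},\quad
\Psi/M_0\to\Psi/M_{-1},\quad \CC/P_0\to\CC/P'_{-1}$$
induced by $T^d-1$.
\end{lemma}
\begin{proof}
Since $\CC/P'_{-1}$ lies in $\pD^{\geq0}$, we have
$\Hom(M_0[1],\CC/P'_{-1})=0$. So the maps
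$$\Hom(M_0,P'_{-1})\to\Hom(M_0,\Psi),\qquad
\Hom(\Psi/M_0,\CC/P'_{-1})\to\Hom(\Psi,\CC/P'_{-1})$$
are injective. After applying them, both compatibilities are obvious.
\end{proof}

\subsection{Weights in cohomology}
\begin{definition}\label{def-weight}
The integral weight filtration on $H^k(F)$ is given by
$$W_{k+r}H^k(F)=\im\big(H^k(M_r)\to H^k(\Psi)\big).$$
\end{definition}

This is the abutment filtration of a spectral sequence whose first
page consists of the groups $H^k(G_r)$. These are direct sums of
groups $H^{k+1-|\rho|}(Y_\rho)$. By Theorem \ref{thm-rational} and
Proposition \ref{prop-M}, the filtration $W_\bullet\otimes\Q$ is the
monodromy filtration on $H^k(F,\Q)$, centered at $k$. In particular,
$I^k\cap W_k$ has finite index in $I^k$.

\begin{prop}\label{prop-W}
For all $k$ and $r$, the following properties hold.
\begin{enumerate}
\item The group $W_{k+r}H^k(F)$ is the image of $H^k(P_r)$.
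\item Its annihilator in $H^{2n-k}(F,\Q/\Z)$ is the image of
$H^{2n-k}(P_{-r-1}\otimes\Q/\Z)$.
\item The cup product maps $W_a\otimes W_b$ into $W_{a+b}$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose a total order on $S$. The usual \v{C}ech product on $\CC$
induces the cup product, and it maps $P_r\otimes P_s$ into $P_{r+s}$.
So (3) follows from (1).

We have $H^{2n}(P_{-1}\otimes\Q/\Z)=0$. Indeed, by (\ref{eq-grP}) it
suffices to consider the groups $H^{2n-q-j}(Y_\sigma,\HH^q\otimes\Q/\Z)$
with $|\sigma|=j+1$ and $q<j$. They vanish because $Y_\sigma$ has real
dimension $2n-2j$.

Put $W=W_{k+r}H^k(F)$, and let $V$ and $V'$ be the images in (1) and
(2). We have just seen that $V$ and $V'$ are orthogonal. Clearly
$W\subset V$. By (\ref{eq-duality}) and Proposition \ref{prop-M}(3),
the annihilator $W^\perp$ is the image of
$H^{2n-k}(M_{-r-1}\otimes^L\Q/\Z)$, so that $W^\perp\subset V'$. It
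follows that $V=W$ and $V'=W^\perp$.
\end{proof}

\section{Extendable classes under base change}\label{sec-main}
We can now compute the groups $E^k_d$ on the original model $X$.

\begin{theorem}\label{thm-main}
For all $k\geq0$ and $d\geq1$, the group $E^k_d$ is the image in
$H^k(F)$ of
$$\ker\big(T^d-1:H^k(M_0)\rightarrow H^k(M_{-1})\big).$$
\end{theorem}
\begin{proof}
Denote this image by $B$, and fix a resolution $X'\to X_d$ as in Lemma
\ref{lemma-extension}. By (\ref{eq-lower}), we may put
$$L=\Fib(T^d-1:K\to K),\qquad
L_j=\Fib(T^d-1:\tau_{\leq j}K\to\tau'_{\leq j-1}K).$$
The cohomology sheaves of $L_j$ vanish in degrees $>j$. The same is
true for $L_j\otimes\Q/\Z$, since $L_j$ has torsion-free terms. The
complex $R=\CC(L_\bullet)$ satisfies
\begin{align}
R&=\Fib(T^d-1:P_0\to P'_{-1}),\label{eq-R}\\
\CC(L)/R&=\Fib(T^d-1:\CC/P_0\to\CC/P'_{-1}).\label{eq-quot}
\end{align}
By Lemma \ref{lemma-extension}, for $A=\Z$ and for $A=\Q/\Z$, every
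class in $H^*(X_d^*,A)$ that comes from $H^*(R\otimes A)$ extends to
$X'$.

\medskip
\textit{Claim 1: $B\subset E^k_d$.} Let $\alpha\in B$. By Lemma
\ref{lemma-squares}, it lifts to an element of $H^k(P_0)$ whose image
under $T^d-1$ in $H^k(P'_{-1})$ is zero. By (\ref{eq-R}), this element
lifts to $H^k(R)$. The resulting class on $X_d^*$ restricts to
$\alpha$ and extends to $X'$.

\medskip
\textit{Claim 2: if $u\in H^{2n-k}(F,\Q/\Z)$ annihilates $B$, then
$\partial u$ extends to $X'$.} The class $u$ defines a homomorphism
$H^k(M_0)\to\Q/\Z$ that vanishes on the kernel of
$T^d-1:H^k(M_0)\to H^k(M_{-1})$. As $\Q/\Z$ is injective, this
homomorphism lies in the image of the transposed map. By
(\ref{eq-duality}) and Proposition \ref{prop-M}(3), this means that
the image of $u$ in $H^{2n-k}(\Psi/M_{-1}\otimes^L\Q/\Z)$ belongs to
the image of
$$T^{-d}-1:H^{2n-k}(\Psi/M_0\otimes^L\Q/\Z)\rightarrow
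H^{2n-k}(\Psi/M_{-1}\otimes^L\Q/\Z).$$
The map $T^d-1$ has the same image. By Lemma \ref{lemma-squares}, the
same statement holds with $\CC/P_0$ and $\CC/P'_{-1}$ in place of
$\Psi/M_0$ and $\Psi/M_{-1}$. The long exact sequence of
(\ref{eq-quot}) now shows that $\partial u$ maps to zero in
$H^{2n-k+1}((\CC(L)/R)\otimes\Q/\Z)$. Hence $\partial u$ comes from
$H^{2n-k+1}(R\otimes\Q/\Z)$, and it extends to $X'$.

\medskip
\textit{Claim 3: $E^k_d\subset B$.} Let $\alpha$ be the restriction of
a class $\beta\in H^k(X')$, and let $u$ be as in Claim 2. Let
$D\subset X'$ be the inverse image of a small closed disc around the
origin. It is a compact oriented manifold whose boundary $\partial D$
lies in $X_d^*$. Since $\partial u$ is, up to sign, the Gysin image of
$u$, the projection formula gives
$$\int_{X_t}\alpha\cup u=\pm\int_{\partial D}\beta\cup\partial u$$
for a smooth fiber $X_t$. The right hand side is zero, because both
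classes extend to $D$. So $\alpha$ is killed by every homomorphism
$H^k(F)\to\Q/\Z$ that vanishes on $B$, and therefore $\alpha\in B$.
\end{proof}

\begin{theorem}\label{thm-stable}
Let $\Theta$ be the torsion subgroup of $H^k(M_{-1})$. Let $e$ be the
product of the exponent of $\Theta$ and the order of $T$ on $\Theta$.
Then
$$E^k_e=I^k\cap W_kH^k(F),$$
and for every $d\geq1$ we have $E^k_d=E^k_{\gcd(d,e)}\subset E^k_e$.
\end{theorem}
\begin{proof}
Let $\varphi:H^k(M_0)\to H^k(M_{-1})$ be the map induced by $T-1$, and
consider the trace operator
$$\nu_d=1+T+\cdots+T^{d-1}$$
on $H^k(M_{-1})$. By Theorem \ref{thm-main}, $E^k_d$ is the image of
$\ker(\nu_d\circ\varphi)$. In particular,
$E^k_d\subset I^k\cap W_k$ for every $d$.

Since $T$ is unipotent, $\nu_d$ is invertible over $\Q$, so that its
kernel is contained in $\Theta$. By the choice of $e$, the kernel of
$\nu_e$ is equal to $\Theta$. The Euclidean algorithm shows that
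$\nu_d$ and $\nu_e$ generate the ideal $(\nu_{\gcd(d,e)})$ of $\Z[T]$.
Hence $\ker\nu_d=\ker\nu_{\gcd(d,e)}$, and
$E^k_d=E^k_{\gcd(d,e)}$.

Finally, let $\alpha\in I^k\cap W_k$, and choose a lift
$\tilde\alpha\in H^k(M_0)$. By Proposition \ref{prop-M}(2), the class
$\varphi(\tilde\alpha)$ is the image of a class $x\in H^k(M_{-2})$.
The image of $x$ in $H^k(F,\Q)$ is $(T-1)\alpha=0$. The degeneration
at $E_2$ in Theorem \ref{thm-rational} means that, for every $r$, the
maps from $H^k(M_r)\otimes\Q$ to $H^k(M_{r+1})\otimes\Q$ and to
$H^k(F,\Q)$ have the same kernel. Taking $r=-2$, we find that
$\varphi(\tilde\alpha)\in\Theta$. Thus
$\nu_e\varphi(\tilde\alpha)=0$, and $\alpha\in E^k_e$.
\end{proof}

\section{Integral invariant cycle theorems}\label{sec-applications}
\subsection{Low degrees and abelian varieties}
\begin{lemma}\label{lemma-saturated}
The quotient $H^k(F)/W_{k+r}$ is torsion-free if $k\leq2$ and $r=0$,
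and if $k=1$ and $r=-1$.
\end{lemma}
\begin{proof}
In both cases, (\ref{eq-G}) shows that $H^{k-1}(G_s)=0$ for $s>r+1$.
It also shows that, for $s>r$, the group $H^k(G_s)$ is a sum of groups
of the form $H^0(Y_\rho)$ and $H^1(Y_\rho)$, so that it is
torsion-free. We get exact sequences
$$0\rightarrow H^k(G_s)\rightarrow H^k(\Psi/M_{s-1})\rightarrow
H^k(\Psi/M_s)\qquad(s>r).$$
By descending induction, $H^k(\Psi/M_r)$ is torsion-free. It contains
$H^k(F)/W_{k+r}$.
\end{proof}

\begin{theorem}\label{thm-positive}
Assume that $k\leq2$, or that the smooth fibers of $f$ are abelian
varieties. Let $e$ be as in Theorem \ref{thm-stable}. Then for every
multiple $d$ of $e$ and every smooth model $X'$ of degree $d$, the map
$$H^k(X',\Z)\rightarrow H^k(F,\Z)^{T^d}$$
is surjective.
\end{theorem}
\begin{proof}
The group $I^k\cap W_k$ has finite index in $I^k$. By Theorem
\ref{thm-stable}, it is therefore enough to show that $H^k(F)/W_k$ is
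torsion-free. For $k\leq2$, this is Lemma \ref{lemma-saturated}.

Suppose that the fibers are abelian varieties, so that
$H^k(F)=\bigwedge^kH^1(F)$. On $H^1(F)$ we have $W_{-1}=0$ and
$W_2=H^1(F)$, since $H^1(G_s)=0$ for $|s|\geq2$. By Lemma
\ref{lemma-saturated}, $H^1(F)$ has a basis adapted to $W_\bullet$.
Let $V\subset H^k(F)$ be spanned by the monomials of total weight
$\leq k$ in this basis. Then $V$ is a direct summand, and
$V\subset W_k$ by Proposition \ref{prop-W}(3). Monodromy filtrations
over $\Q$ are compatible with exterior powers, so $V$ and $W_k$ have
the same rank. Hence $V=W_k$.
\end{proof}

\subsection{Failure in degree at least three}
\begin{prop}\label{prop-top}
We have $H^{2n-1}(F)/W_{2n-1}\cong H_1(\Sigma,\Z)$. For all
sufficiently divisible $d$, the group $I^{2n-1}/E^{2n-1}_d$ is
isomorphic to the torsion subgroup of $H_1(\Sigma,\Z)$.
\end{prop}
\begin{proof}
The column of $P_{-1}$ in \v{C}ech degree $0$ is zero, and the one in
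degree $1$ is $\bigoplus_{|\sigma|=2}\Z_{Y_\sigma}$. So
$H^1(P_{-1}\otimes\Q/\Z)$ is the kernel of
$$\bigoplus_{|\sigma|=2}H^0(Y_\sigma,\Q/\Z)\rightarrow
\bigoplus_{|\sigma|=3}H^0(Y_\sigma,\Q/\Z),$$
which is the group of $1$-cocycles on $\Sigma$. The maps
$$H^1(\Sigma,\Q/\Z)\rightarrow H^1(Y,\Q/\Z)\rightarrow H^1(F,\Q/\Z)$$
are injective, as edge maps of the Mayer--Vietoris and Leray spectral
sequences. By Proposition \ref{prop-W}(2), the annihilator of
$W_{2n-1}H^{2n-1}(F)$ is thus $H^1(\Sigma,\Q/\Z)$. This proves the
first assertion.

We have $H^{2n-1}(G_s)=0$ for $|s|\geq2$, for dimension reasons. Hence
$W_{2n-3}H^{2n-1}(F)=0$, and $T$ acts trivially on $W_{2n-1}$. So
$I^{2n-1}$ is the saturation of $W_{2n-1}$, and the second assertion
follows from Theorem \ref{thm-stable}.
\end{proof}

\begin{theorem}\label{thm-negative}
Let $k\geq3$, and let $\ell\geq5$ be a prime. There exist a projective
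semistable degeneration, with $H^*(F,\Z)$ torsion-free, and a
$T$-invariant class $\alpha\in H^k(F,\Z)$, such that
$m\alpha\notin E^k_d$ for all $d\geq1$ and all $m$ prime to $\ell$.
For $k=3$, one can take a family of surfaces.
\end{theorem}
\begin{proof}
\textit{Case 1: $k=3$.} Let $\zeta$ be a primitive $\ell$-th root of
unity, and let a generator of $\Gamma=\Z/\ell$ act on $\PP^3$ by
$x_m\mapsto\zeta^mx_m$, for $0\leq m\leq3$. The group $\Gamma$
permutes the linear forms
$$h_a=\sum_{m=0}^3\zeta^{am}x_m,\qquad a\in\Z/\ell,$$
simply transitively. Any four of them are linearly independent, by
Vandermonde's formula. Consider the $\Gamma$-stable pencil
$$V=\Big\{\prod_a h_a+t\sum_{m=0}^3x_m^\ell=0\Big\}
\subset\PP^3\times\Delta.$$
After shrinking $\Delta$, its fibers over $\Delta^*$ are smooth, and
they are simply connected.

Let $\Gamma$ act faithfully by translations on an elliptic curve $C$.
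The quotient map $V\times C\to Z=(V\times C)/\Gamma$ is \'etale. For
$t\neq0$, the threefold $Z_t$ is a fiber bundle over $C/\Gamma$ with
fiber $V_t$, so that $\pi_1(Z_t)=\pi_1(C/\Gamma)$. Let $Z'\subset Z$
be a general hyperplane section. After shrinking $\Delta$ again, the
surfaces $Z'_t$ with $t\neq0$ are smooth. By the semistable reduction
theorem \cite{KKMS}, a base change of $Z'\to\Delta$ is dominated by a
projective semistable model $X\to\Delta$.

By the Lefschetz hyperplane theorem, $H_1(F)\to H_1(C/\Gamma)=\Z^2$ is
an isomorphism. As the fibers are surfaces, it follows that $H^*(F)$
is torsion-free, and that $T$ acts trivially on $H^3(F)\cong H_1(F)$.
In particular, $I^3=H^3(F)$. By Proposition \ref{prop-top}, the group
$H_1(\Sigma,\Z)=H^3(F)/W_3$ is finite.

The cover $V\times C\to Z$ pulls back to an \'etale $\Gamma$-cover
$\tilde X\to X$. It is non-trivial on $F$, because it is also the
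pullback of $C\to C/\Gamma$. We claim that it is trivial over each
component $Y_v$. Let $\tilde Y$ be a connected component of the
inverse image of $Y_v$. It is smooth, hence irreducible, and it maps
to the union of planes $V_0$. So the set of indices $a$ such that
$h_a$ vanishes on $\tilde Y$ has one, two or three elements. This set
is not stable under $\Gamma$, because $\ell\geq5$. Since $\ell$ is
prime, the stabilizer of $\tilde Y$ is trivial, which proves the
claim.

The class of the cover in $H^1(X,\Z/\ell)=H^1(Y,\Z/\ell)$ is therefore
a non-zero element of $H^1(\Sigma,\Z/\ell)$. Hence $H_1(\Sigma,\Z)$
has an element of order $\ell$. Any lift $\alpha\in H^3(F)$ of this
element has the required property, by Theorem \ref{thm-stable}.

\medskip
\textit{Case 2: $k>3$.} Let $X$ and $\alpha$ be as in Case 1. Choose
an abelian variety $J$ with classes $\beta\in H^{k-3}(J)$ and
$\beta'\in H^*(J)$ such that $\int_J\beta\cup\beta'=1$. Consider the
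degeneration $X\times J$ and the class $\alpha\times\beta$. Suppose
that $m\alpha\times\beta$ extends to $X'\times J$, for a smooth model
$X'$ of degree $d$. Multiplying the extension by $\beta'$ and
integrating over $J$, we get an extension of $m\alpha$ to $X'$. So
$\ell$ divides $m$.
\end{proof}

\subsection{Families over a curve}
Let $g:\XX\to C$ be a surjective morphism from a smooth projective
variety to a smooth connected projective curve. We assume that all
fibers are connected reduced divisors with strict normal crossings.
Let $U\subset C$ be a non-empty affine open subset over which $g$ is
smooth, and fix $c\in U$. A class $\alpha\in H^k(\XX_c)$ that is
invariant under $\pi_1(U,c)$ determines a class on the nearby fiber
$F_s$ at each point $s\in C\setminus U$.

\begin{theorem}\label{thm-global}
For a $\pi_1(U,c)$-invariant class $\alpha\in H^k(\XX_c,\Z)$, the
following are equivalent.
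\begin{enumerate}
\item There exist a finite cover $C'\to C$ by a smooth connected
curve, a point $c'$ above $c$, and a resolution $\XX'$ of
$\XX\times_CC'$ that is an isomorphism over $U$, such that $\alpha$
lies in the image of $H^k(\XX',\Z)\to H^k(\XX'_{c'},\Z)$.
\item For every $s\in C\setminus U$, the class $\alpha$ belongs to
$W_kH^k(F_s,\Z)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication $(1)\Rightarrow(2)$ follows from Theorem
\ref{thm-stable}, by restricting to small discs.

Assume that (2) holds. We make a base change whose ramification
indices above $C\setminus U$ are sufficiently divisible, and resolve
the total space. We keep the notation $g:\XX\to C$; semistability will
not be needed any more. By Theorem \ref{thm-stable}, for each
$s\in C\setminus U$ the class $\alpha$ now extends to a class
$\beta_s$ on $g^{-1}(\Delta_s)$, where $\Delta_s$ is a small disc
around $s$. Since $U$ is an affine curve, the Leray spectral sequence
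shows that $\alpha$ also extends to a class $\beta$ on $g^{-1}(U)$.

Let $\mathcal{L}$ be the local system $R^{k-1}g_*\Z$ on $U$. The class
$\beta$ is determined up to an element of $H^1(U,\mathcal{L})$. Over
the punctured disc $\Delta_s^*$, the difference $\beta-\beta_s$ lies
in the subgroup $H^1(\Delta_s^*,\mathcal{L})$ of
$H^k(g^{-1}(\Delta_s^*))$. Let
$V_s\subset H^1(\Delta_s^*,\mathcal{L})$ be the group of classes that
extend to $g^{-1}(\Delta_s)$. Consider the exact sequence
$$H^1(U,\mathcal{L})\rightarrow\bigoplus_sH^1(\Delta_s^*,\mathcal{L})
\rightarrow H^2_c(U,\mathcal{L}).$$
The last term is the group of coinvariants of $\pi_1(U,c)$ on
$\mathcal{L}_c$. The middle terms are the coinvariants of the local
monodromies, and the second map is the sum of the natural projections.
Let $Q$ be the quotient of $H^2_c(U,\mathcal{L})$ by the images of the
groups $V_s$, and let $o(\alpha)\in Q$ be the image of
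$(\beta-\beta_s)_s$. This element is independent of the choices, and
it is additive in $\alpha$. By the Mayer--Vietoris sequence, it
vanishes if and only if $\alpha$ extends to $\XX$.

By Deligne's theorem \cite[4.1.1]{deligne}, $H^k(\XX,\Q)$ surjects
onto the invariants in $H^k(\XX_c,\Q)$. So $m\alpha$ extends to $\XX$
for some $m\geq1$, and $m\,o(\alpha)=0$. Choose a rational function on
$C$ that has a simple zero in $U$ and is a unit at $c$ and at each
point of $C\setminus U$. Let $C'\to C$ be the cover defined by its
$m$-th root, and let $U'$ be the inverse image of $U$.

The cover is \'etale over $C\setminus U$. Hence $\XX'=\XX\times_CC'$
is smooth, and each disc $\Delta_s$ is replaced by $m$ copies of
itself. The cover is totally ramified at a point of $U$, so that
$\pi_1(U')\to\pi_1(U)$ is surjective. It follows that the group $Q$ is
the same for $\XX'$ as for $\XX$. Pulling back $\beta$ and the classes
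$\beta_s$, we see that the obstruction for $\XX'$ is
$m\,o(\alpha)=0$. So $\alpha$ extends to $\XX'$.
\end{proof}

\begin{cor}\label{cor-global}
Consider a smooth projective family with connected fibers over a
smooth connected complex algebraic curve. Assume that $k\leq2$, or
that the fibers are abelian varieties. Then every integral cohomology
class of degree $k$ on a fiber with finite monodromy orbit extends,
after a finite base change, to an integral class on a smooth
compactification of the total space.
\end{cor}
\begin{proof}
After a finite base change, the class is invariant and the family has
a projective semistable model \cite{KKMS}. Condition (2) of Theorem
\ref{thm-global} then holds, by Theorems \ref{thm-stable} and
\ref{thm-positive}.
\end{proof}

The corollary does not extend to arbitrary families in any degree
$k\geq3$. Indeed, the surfaces in the proof of Theorem
\ref{thm-negative} form an algebraic family, and the global monodromy
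acts trivially on their third cohomology group, because this group is
identified with $H_1(C/\Gamma)$.

\begin{thebibliography}{99}
\bibitem{AGZ}
D.~Arapura, F.~Greer and Y.~Zhang.
\newblock Failure of the invariant cycle theorem over $\mathbb{Z}$.
\newblock Preprint, 2026.

\bibitem{BBD}
A.~Beilinson, J.~Bernstein and P.~Deligne.
\newblock Faisceaux pervers.
\newblock {\em Ast\'erisque}, 100, 1982.

\bibitem{clemens}
C.H. Clemens.
\newblock Degeneration of K\"ahler manifolds.
\newblock {\em Duke Math. J.}, 44:215--290, 1977.

\bibitem{deligne}
P.~Deligne.
\newblock Th\'eorie de Hodge, II.
\newblock {\em Publ. Math. IH\'ES}, 40:5--57, 1971.

\bibitem{ELL}
B.~Edixhoven, Q.~Liu and D.~Lorenzini.
\newblock The $p$-part of the group of components of a N\'eron model.
\newblock {\em J. Algebraic Geom.}, 5:801--813, 1996.

\bibitem{FS}
R.~Friedman and F.~Scattone.
\newblock Type III degenerations of K3 surfaces.
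\newblock {\em Invent. Math.}, 83:1--39, 1986.

\bibitem{fujisawa}
T.~Fujisawa.
\newblock Polarizations on limiting mixed Hodge structures.
\newblock {\em J. Singul.}, 8:146--193, 2014.

\bibitem{GS}
H.~Gillet and C.~Soul\'e.
\newblock Descent, motives and $K$-theory.
\newblock {\em J. Reine Angew. Math.}, 478:127--176, 1996.

\bibitem{GN}
F.~Guill\'en and V.~Navarro Aznar.
\newblock Sur le th\'eor\`eme local des cycles invariants.
\newblock {\em Duke Math. J.}, 61:133--155, 1990.

\bibitem{HN}
L.H. Halle and J.~Nicaise.
\newblock The N\'eron component series of an abelian variety.
\newblock {\em Math. Ann.}, 348:749--778, 2010.

\bibitem{KKMS}
G.~Kempf, F.~Knudsen, D.~Mumford and B.~Saint-Donat.
\newblock {\em Toroidal embeddings I}, volume 339 of {\em Lecture
Notes in Mathematics}.
\newblock Springer-Verlag, 1973.

\bibitem{RZ}
M.~Rapoport and T.~Zink.
\newblock \"Uber die lokale Zetafunktion von Shimuravariet\"aten.
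Monodromiefiltration und verschwindende Zyklen in ungleicher
Charakteristik.
\newblock {\em Invent. Math.}, 68:21--101, 1982.

\bibitem{msaito}
M.~Saito.
\newblock Modules de Hodge polarisables.
\newblock {\em Publ. RIMS}, 24:849--995, 1988.

\bibitem{tsaito}
T.~Saito.
\newblock Weight spectral sequences and independence of $\ell$.
\newblock {\em J. Inst. Math. Jussieu}, 2:583--634, 2003.

\bibitem{steenbrink}
J.~Steenbrink.
\newblock Limits of Hodge structures.
\newblock {\em Invent. Math.}, 31:229--257, 1976.
\end{thebibliography}
\end{document}
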